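\documentclass[10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{pr}[Th]{Proposition}
\newtheorem{lm}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[Th]{Definition}
\newtheorem{constr}[Th]{Construction}
\newtheorem{example}[Th]{Example}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbb A}\newcommand{\bP}{\mathbb P}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}\newcommand{\bG}{\mathbb G}\newcommand{\bL}{\mathbb L}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cO}{\mathcal O}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}\newcommand{\LL}{\mathbf L}
\newcommand{\Quant}{\mathsf{Quant}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\QCoh}{QCoh}
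\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Fib}{Fib}\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Twistor quantization and Lagrangian correspondences]{The canonical twistor quantization in every characteristic and its functoriality for Lagrangian correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogdanova, Kubrak, Travkin and Vologodsky constructed a canonical family of categories over $\bP^1$ quantizing a restricted symplectic scheme in characteristic $p>2$. They also quantized smooth restricted Lagrangians, and expected the resulting kernels to respect transversal composition. We prove this, after a necessary twist, and we remove the hypotheses of smoothness and transversality: every derived restricted Lagrangian correspondence has a canonical quantization, compatible with all compositions. We also extend the theory to $p=2$. There the family always exists over a $\mu_2$-gerbe on $\bP^1$, and its fiber over $0$ is twisted by the Clifford algebra of the tangent bundle. For a smooth variety it exists over $\bP^1$ itself if and only if the Arf invariant of the tangent bundle vanishes.
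\end{abstract}
\maketitle

\section{Introduction}

\subsection{Plan}
We strengthen the main theorem of \cite{BKTV} in two directions. We allow every prime $p$, and we turn the quantization of Lagrangians into a functor. Section \ref{ss:known} recalls what is known, Sections \ref{ss:primes} and \ref{ss:corr} state the results, and Section \ref{ss:method} describes the method. The local theory occupies Sections \ref{s:discs} and \ref{s:local}. The three theorems below are proved in Sections \ref{s:global}, \ref{s:two} and \ref{s:derived} respectively.

\subsection{Twistor quantization in odd characteristic}\label{ss:known}
Let $S$ be an $\bF_p$-scheme. An $S$-scheme $X$ locally of finite type is \emph{pseudo-smooth} if $\Omega^1_X=\Omega^1_{X/S}$ is a vector bundle. A \emph{restricted symplectic structure} on $X$ is a section $[\eta]$ of $\Omega^1_X/d\cO_X$ with $d[\eta]$ non-degenerate. We assume that $\Omega^1_X$ has constant rank $2n$, and we put $\overline X=(X,-[\eta])$. We write $X'$ for the reduced Frobenius twist, with structure sheaf $\cO_S\cdot\cO_X^p$. For smooth $X$ it is the usual twist.

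Let $p>2$. Building on \cite{BK,BV,Mu}, the main theorem of \cite[\S1.7]{BKTV} produces a quasi-coherent sheaf of abelian categories on $X'\times\bP^1$. It is \'etale locally the category of modules over a pull-back of the sheaf $\cD_{\bA^n,\bP^1}$ of twistor differential operators. Its fibers over $0$ and $\infty$ are $\QCoh(X)$ and $\QCoh(X')$. A smooth Lagrangian $L$ with $[\eta]|_L=0$ has a canonical quantization, whose fiber over $0$ is $K_L^{(1-p)/2}$. A smooth restricted Lagrangian correspondence therefore gives a Fourier--Mukai functor $\mathrm{FM}_L$. The compatibility of these functors with transversal composition is stated there as an expectation.

\subsection{Twistor quantization for all primes}\label{ss:primes}
Put $\kappa=(p-1)/2$. Let $h$ and $t=h^{-1}$ be the coordinates on the charts $\bA^1_h$, $\bA^1_t$ of $\bP^1$, and let $\cO(1)=\cO([0])$. We work over a base $\bP$ on which $\cO(\kappa)$ makes sense. For odd $p$ we put $\bP=\bP^1$. For $p=2$ we let $\bP$ be the $\mu_2$-gerbe of square roots of $\cO(1)$. The trivializations $h^{-1}$ and $1$ of $\cO(1)$ lift the two charts to $\bP$. Restriction to a chart, to $0$ or to $\infty$ means pull-back along these lifts.

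\begin{Th}\label{th:A}
Let $p$ be any prime and let $(X,[\eta])$ be a restricted symplectic $S$-scheme. There is a canonical quasi-coherent sheaf of abelian categories $\cQ_X$ on $X'\times\bP$, equal to that of \cite{BKTV} for odd $p$, with the following properties.
\begin{enumerate}
\item \textup{(Functoriality).} It is compatible with \'etale maps and with base change.
\item \textup{(Local model).} \'Etale locally $[\eta]=[\sum y_idx_i]$ for some functions $x_i,y_i$, $1\le i\le n$, and then $\cQ_X$ is the category of modules over the corresponding pull-back of $\cD_{\bA^n,\bP^1}$.
\item \textup{(Away from zero).} Over $\bA^1_t$ it is the category of modules over the Azumaya algebra $\cD_{X,[\eta]/h}$ of \cite[\S3.3]{BKTV}. Its fiber over $\infty$ is $\QCoh(X')$.
\item \textup{(Cotangent bundles).} $\cQ_{T^*Y}$ is the category of $\cD_{Y,\bP^1}$-modules.
\item \textup{(Symmetries).} One has $\cQ_{X_1\times X_2}\simeq\cQ_{X_1}\boxtimes\cQ_{X_2}$ and $\cQ_{\overline X}\simeq\cQ_X^\vee\simeq(h\mapsto-h)^*\cQ_X$. If $\bG_m$ acts on $X$ and scales $[\eta]$ with weight $a$, then $\cQ_X$ descends to $(X'\times\bP)/\bG_m$, where $h$ has weight $a$.
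\end{enumerate}
\end{Th}

Let $p=2$. The formula $q(v)=v(\eta(v))+\eta(v^{[2]})$ depends only on $[\eta]$, and for $\eta=\sum f_idg_i$ it gives $q(v)=\sum v(f_i)v(g_i)$. So $q$ is a quadratic form on $T_X$ with polar form $d\eta$. Its Clifford algebra $\Cl_X$ is an Azumaya algebra on $X$. For $n>0$ the maximal subspaces on which $q$ vanishes fall into two families, which form an \'etale double cover of $X$. The class of this cover is the Arf invariant, and we call a section of it an \emph{orientation}.

\begin{Th}\label{th:B}
Let $p=2$ and $n>0$.
\begin{enumerate}
\item \textup{(Fiber over zero).} $\cQ_X|_0$ is the category of quasi-coherent right $\Cl_X$-modules. The quantization of a smooth restricted Lagrangian $L$ specializes to the dual of the spinor module $\Cl_X|_L/(\Cl_X|_L\cdot T_L)$.
\item \textup{(Descent).} An orientation descends $\cQ_X$ to $X'\times\bP^1$, and Theorem \ref{th:A} holds over $\bP^1$ for oriented schemes.
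\item \textup{(Necessity).} Let $X$ be smooth over a field. Let $\mathfrak C$ be a quasi-coherent sheaf of abelian categories on $X'\times\bP^1$, with $\mathfrak C|_\infty\simeq\QCoh(X')$ and with an $\cO_X$-linear structure on $\mathfrak C|_0$. Suppose that $\mathfrak C$ is \'etale locally equivalent to the local model, $\cO_X$-linearly over $0$. Then $X$ is orientable, and $\mathfrak C$ is the descent of $\cQ_X$ given by an orientation.
\end{enumerate}
\end{Th}

Thus, in characteristic $2$, a family over $\bP^1$ with the local model and the two special fibers of \cite{BKTV} exists for a smooth variety if and only if the variety is orientable and $\Cl_X$ is split. Each condition can fail over $\overline\bF_2$ (Example \ref{ex:two}).

\subsection{Lagrangian correspondences}\label{ss:corr}
Let $X_i$ be smooth restricted symplectic $S$-schemes of relative dimension $2n_i$. A \emph{smooth correspondence} $L\colon X_0\to X_1$ is an unramified map $L\to X_1\times\overline X_0$ along which the restricted structure pulls back to zero, where $L$ is smooth of relative dimension $n_0+n_1$. Non-transversal compositions lead to \emph{derived correspondences} (Definition \ref{df:derived}), and these can always be composed. By a \emph{kernel} on $L$ we mean an object of the derived category of $\cQ_{X_1}\boxtimes\cQ_{X_0}^\vee$ over $L'\times\bP$. We write $*$ for the convolution of kernels.

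\begin{Th}\label{th:C}
Let $p$ be any prime, let $S$ be affine, and let the $X_i$ be quasi-compact and quasi-separated. Every derived correspondence $L\colon X_0\to X_1$ carries a canonical kernel $Q(L)$ with the following properties.
\begin{enumerate}
\item \textup{(Smooth case).} If $L$ is smooth and $p$ is odd, then $Q(L)\otimes\cO(\kappa n_0)$ is the object of \cite[\S6.8]{BKTV}.
\item \textup{(Special fibers).} $Q(L)|_\infty=\cO_{L'}$, and $Q(L)|_0$ is the direct image of a twisted line bundle on $L$. For odd $p$ this line bundle is $(\det\bL_L)^{(1-p)/2}$.
\item \textup{(Composition).} $Q(\Delta)$ is the identity kernel. For all composable $L_1,L_2$ there are canonical associative isomorphisms
\[Q(L_2)*Q(L_1)\simeq Q(L_2\circ L_1).\]
\item \textup{(Products).} $Q(L_1\times L_2)\simeq Q(L_1)\boxtimes Q(L_2)$.
\end{enumerate}
\end{Th}

For quasi-compact quasi-separated correspondences, base change and the projection formula turn convolution into composition of functors. So twistor quantization is a functor on the derived restricted version of Weinstein's symplectic category. We do not discuss coherences beyond associativity. The twist in (1) cannot be dropped:

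\begin{cor}\label{cor:FM}
Let $p>2$, let $S$ be arbitrary, and let $L_1\colon X_0\to X_1$ and $L_2\colon X_1\to X_2$ be transversal smooth correspondences, all schemes being quasi-compact and quasi-separated over $S$. The functors of \cite{BKTV} satisfy
\[\mathrm{FM}_{L_2}\circ\mathrm{FM}_{L_1}\simeq\mathrm{FM}_{L_2\circ L_1}\otimes\cO(\kappa n_1),\qquad \mathrm{FM}_{\Delta_{X_1}}\simeq-\otimes\cO(\kappa n_1).\]
\end{cor}

The same twist must be inserted in the description of $\mathrm{FM}_L$ for the graph of an \'etale map, which is stated without proof in \cite[\S6.3]{BKTV}.

\subsection{The method and related work}\label{ss:method}
We quantize Lagrangians first, and obtain the gluing data for $\cQ_X$ by quantizing diagonals. This avoids the loop groups of \cite{BV,BKTV} and works for $p=2$. It is modelled on the canonical intertwiners of Gurevich and Hadani \cite{GH}. The use of $\bP^1$ to rigidify the problem is the idea of \cite{BKTV}, and the Azumaya algebra attached to a Lagrangian is due to Mundinger \cite{Mu}.

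For a derived Lagrangian we prove a local normal form, in the spirit of \cite{BBJ,JS,Fu}. If the smooth locus is schematically dense, the quantization is forced by a Hartogs argument. The general case follows by a cofinality argument, in which gluing two deformations along their common fiber lowers the cohomological amplitude by one.

For $X_0=X_2=S$, Theorem \ref{th:C} says that the tensor product of the quantizations of two Lagrangians depends only on their derived intersection. Over $\mathbb C$, for smooth Lagrangians with orientation data, the analogous statement is due to Gunningham and Safronov \cite{GS}. For other gluing and quantization results in characteristic $0$ see \cite{HHR,Pr}.

We will often use three standard facts.
\begin{itemize}
\item[(R)] A line bundle on $\bP_R$ trivialized at $\infty$ is uniquely isomorphic to $\cO(d)$, for a unique locally constant function $d\colon\Spec R\to\bZ+\bZ\kappa$.
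\item[(H)] If $M$ is smooth over $\bF_p$, pull-back is an equivalence between the groupoids of line bundles on $M$ and on $M\times\bA^1$.
\item[(G)] An Azumaya algebra on $\bP^1_R$ which splits along a section is split \cite[Ch.~II, Theorem 2]{Ga}.
\end{itemize}

\section{Restricted symplectic geometry of Frobenius discs}\label{s:discs}

\subsection{Discs and the Darboux lemma}
A \emph{disc} of dimension $m$ over an $\bF_p$-algebra $R$ is an $R$-scheme $D$ which, Zariski locally on $R$, is of the form $\Spec R[z_1,\dots,z_m]/(z_i^p-c_i)$. Any $m$ functions whose differentials form a basis give such a presentation. Indeed, their $p$-th powers lie in $R$, the resulting map to $\cO(D)$ is onto on geometric fibers, and the ranks agree. A geometric fiber of $D$ has one point, and $TD$ denotes the tangent space at it. The $R$-module $\Omega^1_D/d\cO_D$ is finite projective and commutes with base change. If $X$ is pseudo-smooth and $z\in X'(R)$, then $X_z=X\times_{X'}\Spec R$ is a disc \cite[\S2.5]{BKTV}.

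\begin{df}
A \emph{frame} of a restricted symplectic disc $D$ of dimension $2n$ is a tuple $(x,y)\in\cO(D)^{2n}$ with $[\sum y_idx_i]=[\eta]$. We put $a_i=x_i^p$ and $b_i=y_i^p$.
\end{df}

Unlike \cite{BK,BKTV}, we do not require $a=b=0$. This makes all our parameter spaces smooth.

\begin{lm}\label{lm:darboux}
For every $p$, the scheme of frames of $D$ is smooth and surjective over $\Spec R$.
\end{lm}
\begin{proof}
It is a fiber of the map of affine spaces $\cO(D)^{2n}\to\Omega^1_D/d\cO_D$, $(x,y)\mapsto[\sum y_idx_i]$. The differential at a frame is $(\dot x,\dot y)\mapsto[\sum\dot y_idx_i-\dot x_idy_i]$. It is onto because $dx,dy$ is a basis. This proves smoothness.

For surjectivity let $D=\Spec k[z]/(z_i^p)$ with $k$ algebraically closed. Write $\eta=\sum\eta_j$, where the coefficients of $\eta_j$ have degree $j$. The form $\eta_0$ is exact. Modulo exact forms, $\eta_1$ is a non-degenerate alternating form if $p>2$, and a non-degenerate quadratic form if $p=2$. So a linear substitution makes it standard. A substitution $z\mapsto z+v(z)$, with $v$ homogeneous of degree $j\ge2$, adds $\iota_vd\eta_1$ to $\eta$ modulo exact forms and terms of degree $>j$. Thus we can remove $\eta_2,\eta_3,\dots$ in turn, and the process stops by nilpotence.
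\end{proof}

\subsection{Lagrangian subdiscs}
A \emph{Lagrangian} in $D$ is a closed subscheme $\Lambda$ which is a disc of dimension $n$ and on which $[\eta]$ vanishes. Fix a frame. For $I\subset\{1,\dots,n\}$ put $(u_i,v_i)=(y_i,-x_i)$ if $i\in I$, and $(u_i,v_i)=(x_i,y_i)$ otherwise. This is again a frame. A Lagrangian subspace is transversal to one of the $2^n$ coordinate Lagrangian subspaces. Hence, Zariski locally on $R$, the $u_i$ are coordinates on $\Lambda$ for some $I$. Since $\sum v_idu_i$ is exact on $\Lambda$,
\begin{equation}\label{eq:gen}
\Lambda=\{v_i=\partial_if(u)\},\qquad f\in R[u]/(u_i^p-c_i).
\end{equation}
Conversely, any pair $(c,f)$ defines a Lagrangian in the framed disc with $u_i^p=c_i$ and $v_i^p=(\partial_if)^p$. So framed discs with a Lagrangian are classified by a smooth $\bF_p$-scheme $\mathrm{Lag}$, covered by affine spaces with coordinates $(c,f\bmod R)$.

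A \emph{correspondence} $\Lambda\colon D_0\to D_1$ is a Lagrangian in $D_1\times\overline D_0$. Correspondences $\Lambda_1\colon D_0\to D_1$ and $\Lambda_2\colon D_1\to D_2$ are \emph{transversal} if $T\Lambda_1\oplus T\Lambda_2\to TD_1$ is onto at all geometric points.

\begin{lm}\label{lm:trans}
\begin{enumerate}
\item For a transversal pair, $\Lambda_2\circ\Lambda_1=\Lambda_2\times_{D_1}\Lambda_1$ is a correspondence $D_0\to D_2$, and the fiber product is Tor-independent.
\item Transversal pairs of correspondences between framed discs are classified by a smooth $\bF_p$-scheme.
\end{enumerate}
\end{lm}
\begin{proof}
(1) The differences of coordinates define a flat map $D_1\times D_1\to\alpha_p^{2n_1}$, whose zero fiber is the diagonal. By transversality their pull-backs to $\Lambda_2\times\Lambda_1$ extend locally to a coordinate system. So $\Lambda_2\times\Lambda_1\to\alpha_p^{2n_1}$ is flat, and its zero fiber is a disc of dimension $n_0+n_2$. This gives Tor-independence. A tangent vector of this disc which dies in $TD_2\oplus TD_0$ is a vector of $TD_1$ orthogonal to the images of both $T\Lambda_i$, so it is zero. Thus the disc embeds in $D_2\times\overline D_0$, and $[\eta_2]=[\eta_1]=[\eta_0]$ on it.

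(2) Consider the map $\mathrm{Lag}\to\bA^{2n}$, $(c,f)\mapsto(c,(\partial f)^p)$. Its derivatives in $f$ vanish, and the derivative of $(\partial_if)^p$ in $c_j$ is $(\partial_j\partial_if)^p$. So the image of its differential is the Frobenius twist of $T\Lambda$. Composable pairs are classified by a fiber product of two schemes $\mathrm{Lag}$ over $\bA^{2n_1}$, and we have just shown that this fiber product is transversal at transversal pairs.
\end{proof}

\section{The algebras $\cA_D$ and their bimodules}\label{s:local}

\subsection{Twistor Weyl algebras}
Let $D$ be a framed disc over $R$. Define an algebra $\cA_D$ on $\bP^1_R$ as follows. Over $\bA^1_h$ it is generated by commuting $x_i$ and commuting $y_i$, with
\[[y_i,x_j]=h\delta_{ij},\qquad x_i^p=a_i,\qquad y_i^p=b_i.\]
Over $\bA^1_t$ it is generated by the $x_i$ and $\partial_i=ty_i$. This is the pull-back of $\cD_{\bA^n,\bP^1}$ along $(a,b)$. It is locally free of rank $p^{2n}$ and Azumaya over $\bA^1_t$ \cite[\S\S2.4, 3.2]{BKTV}. Its fiber over $0$ is $\cO(D)$, and its fiber over $\infty$ is $\End(C_D)$, where $C_D=R[x]/(x_i^p-a_i)$. We also write $\cA_D$ for its pull-back to $\bP_R$.

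We have $\cA_{D_1\times D_2}=\cA_{D_1}\otimes\cA_{D_2}$. If $\overline D$ is framed by $(x,-y)$, then $\cA_{\overline D}=\cA_D^{\rm op}$. The pairing which takes the coefficient of $\prod x_i^{p-1}$ in a product identifies $C_{\overline D}$ with $C_D^\vee$.

\subsection{Quantization of correspondences}
\begin{df}
Let $\Lambda\colon D_0\to D_1$ be a correspondence of framed discs. A \emph{quantization} of $\Lambda$ is an $(\cA_{D_1},\cA_{D_0})$-bimodule $V$ on $\bP_R$, together with an isomorphism of bimodules $V|_\infty\simeq\Hom(C_{D_0},C_{D_1})$, such that $V$ is a vector bundle and $V|_0$ is a line bundle on $\Lambda$. Its \emph{weight} is the locally constant function
\[w(V)=\frac{\deg V}{\rk V}+\kappa n_0.\]
\end{df}

\begin{example}\label{ex:basic}
Let $n_0=0$, $n_1=1$ and $a=b=0$. Then $C_{D_1}\otimes\cO$ quantizes $\{y=0\}$ and has weight $0$. The module $V^\perp=\bigoplus_{j=0}^{p-1}\cO(j)\,x^j$, spanned over $\bA^1_h$ by the $(x/h)^j$, quantizes $\{x=0\}$ and has weight $\kappa$. For any $D$, the bimodule $\cA_D=\bigoplus\cO(-|\beta|)\,x^\alpha\partial^\beta$ quantizes the diagonal and has weight $0$.
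\end{example}

\begin{pr}\label{pr:rigid}
Every correspondence $\Lambda$ has a quantization $V_\Lambda$ of weight $0$. Any quantization $V$ is uniquely isomorphic to $V_\Lambda(w(V))$. If $p=2$ and $n_0+n_1>0$, then $V_\Lambda$ comes from $\bP^1$ when $T\Lambda$ lies in one of the two families, and $V_\Lambda(\frac12)$ comes from $\bP^1$ when it lies in the other.
\end{pr}
\begin{proof}
Put $D=D_1\times\overline D_0$ and view bimodules as modules over $\cA=\cA_D$. Because of the uniqueness assertion we may work locally on $R$ and assume \eqref{eq:gen}. Let $\cB\supset\cA$ be the algebra which equals $\cA$ over $\bA^1_t$ and is generated over $\bA^1_h$ by
\[u_i,\qquad\delta_i=h^{-1}(v_i-\partial_if(u)).\]
The $\delta_i$ commute, and $[\delta_i,u_j]$ is $1$ for $i=j$ and $0$ otherwise. Jacobson's formula gives
\[h^p\delta_i^p=v_i^p-(\partial_if)^p-h^{p-1}\partial_i^pf=0.\]
So over $\bA^1_h$ we have $\cB=\End(\cO(\Lambda))[h]$, and $\cB$ is an Azumaya algebra on $\bP^1_R$.

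If $V$ is a quantization, then $v_i-\partial_if$ kills $V|_0$. Hence $V$ is a $\cB$-module, and by its rank it splits $\cB$. Conversely, the fiber over $0$ of a splitting module of $\cB$ is a line bundle on $\Lambda$. So quantizations are exactly the splitting modules of $\cB$ on $\bP_R$ which extend the given splitting at $\infty$. By (G) one exists already on $\bP^1_R$. By (R) they have no automorphisms and are permuted simply transitively by the twists $\cO(d)$.

It remains to find the weights that occur on $\bP^1_R$. We may assume that $R$ is an algebraically closed field, and translate the frame so that $a=b=0$. The functions $\lambda f$, $\lambda\in\bA^1$, deform $\Lambda$ to $\{v=0\}$. By Example \ref{ex:basic} the weights therefore form the coset $\kappa(|I|+n_0)+\bZ$. This lies in $\bZ+\bZ\kappa$, so weight $0$ is attained on $\bP_R$. For $p=2$ the family of $T\Lambda$ is given by the parity of $|I|$, and the last assertion follows.
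\end{proof}

\begin{pr}\label{pr:comp}
Let $V_1,V_2$ be quantizations of a transversal pair $\Lambda_1,\Lambda_2$. Then $V=V_2\otimes^{\bL}_{\cA_{D_1}}V_1$ is a quantization of $\Lambda_2\circ\Lambda_1$, and $w(V)=w(V_1)+w(V_2)$.
\end{pr}
\begin{proof}
The bar resolution represents $V$ by a bounded above complex of vector bundles. Its geometric fibers are concentrated in degree $0$. For $h\ne0$ this holds because $\cA_{D_1}$ is Azumaya, and for $h=0$ it follows from Lemma \ref{lm:trans}(1). So $V$ is a vector bundle. Its fibers over $0$ and $\infty$ are as required.

The number $w(V)-w(V_1)-w(V_2)$ is unchanged by twisting the $V_i$. It is thus an invariant of the pair $(\Lambda_1,\Lambda_2)$, constant in connected families. We compute it over an algebraically closed field, with $a=b=0$. Then $f$ in \eqref{eq:gen} may be taken without constant and linear terms. The functions $\lambda^{-2}f(\lambda u)$ deform each $\Lambda_i$ to a linear Lagrangian without changing its tangent space.

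Pairs of linear Lagrangians are parametrized by a product of two Lagrangian Grassmannians (orthogonal Grassmannians if $p=2$). Its connected components are irreducible, and transversality is an open condition. We claim that a component containing a transversal pair contains a transversal pair of coordinate subspaces. For odd $p$ there is only one component. Let $p=2$ and $n_1>0$; for $n_1=0$ the weight formula is obvious. Exchanging $x_i$ with $y_i$ in $D_1$ changes both families, and doing so in $D_0$ or $D_2$ changes one of them. If $n_0=n_2=0$, transversality already fixes the relative position of the two families. This proves the claim.

For coordinate subspaces everything is a tensor product over the coordinates. So we may assume $n_0=n_2=0$ and $n_1=1$. Up to passing to opposite algebras, $V_1=V^\perp$ and $V_2=C_{D_1}^\vee\otimes\cO$. Both have weight $\kappa$. The line bundle $V$ is the image of their pairing, which is $\cO(p-1)=\cO(2\kappa)$.
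\end{proof}

\subsection{Restriction to $\bA^1_t$}
Let $D$ be any disc over $R$, let $[\eta]\in\Omega^1_D/d\cO_D$ and let $t\in R$. A \emph{prequantum bundle} is a line bundle $P$ on $D$ with a connection $\nabla$, such that $\nabla+t\eta$ is flat with $p$-curvature the Frobenius twist of $t\eta$. By the formula for the $p$-curvature of a line bundle, this condition depends only on $[\eta]$. Prequantum bundles are the splittings of $\cD_{D,t[\eta]}$, so they form a $\bG_m$-gerbe $\cG_D$ over $\bA^1_{t,R}$; see \cite[\S\S2.8, 3.3]{BKTV}, where $p$ is arbitrary. Pull-back and tensor product of bundles show that this gerbe is functorial in $D$ and additive in $[\eta]$. At $t=0$ it is trivialized by $(\cO,d)$.

Let $D$ be symplectic and framed. The sections of $P$ killed by all $\nabla_{\partial/\partial y_i}$ form a module $\cS(P)$, locally free of rank $p^n$ by Cartier descent. Let $x_i$ act on it by multiplication, and let $\partial_i$ act by $\nabla_{\partial/\partial x_i}+ty_i$. Then $\partial_i^p=t^pb_i$. So $\cS$ identifies $\cG_D$ with the gerbe of splittings of $\cA_D|_{\bA^1_t}$. For a correspondence $\Lambda\colon D_0\to D_1$, choose prequantum bundles $P_0,P_1$ locally and put
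\[\cE_\Lambda=\Hom(\cS(P_0),\cS(P_1))\otimes\Hom_\nabla(P_1|_\Lambda,P_0|_\Lambda).\]
This bimodule does not depend on the $P_i$, and its fiber at $t=0$ is $\Hom(C_{D_0},C_{D_1})$. It is evidently compatible with transversal composition and with products.

\begin{lm}\label{lm:E}
There is a unique system of isomorphisms $V_\Lambda|_{\bA^1_t}\simeq\cE_\Lambda$ which commutes with base change and is the identity at $t=0$. It respects transversal compositions and products.
\end{lm}
\begin{proof}
In the universal case the two sides split the same Azumaya algebra on $\mathrm{Lag}\times\bA^1_t$. So they differ by a line bundle trivialized at $t=0$, which is uniquely trivial by (H). The failure of either compatibility is a unit on $M\times\bA^1_t$ equal to $1$ at $t=0$. Here $M$ is the scheme of Lemma \ref{lm:trans}(2), or a product of two schemes $\mathrm{Lag}$. As $M$ is smooth, this unit is $1$.
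\end{proof}

\section{Canonical twistor quantization for all primes}\label{s:global}

\begin{constr}\label{con:Q}
Let $z\in X'(R)$, and let $c,e$ be frames of $X_z$, with algebras $\cA_c,\cA_e$. The diagonal is a correspondence from $(X_z,c)$ to $(X_z,e)$. Let $M_{ec}$ be its quantization of weight $0$. A diagonal is transversal to everything. So Example \ref{ex:basic} and Propositions \ref{pr:rigid} and \ref{pr:comp} give unique isomorphisms of quantizations
\[M_{cc}\simeq\cA_c,\qquad M_{c_3c_2}\otimes_{\cA_{c_2}}M_{c_2c_1}\simeq M_{c_3c_1}.\]
They are associative by uniqueness. Thus the $M_{ec}$ are invertible bimodules, and they form a descent datum for the categories of $\cA_c$-modules along the scheme of frames. That scheme is a smooth cover of $X'$ by Lemma \ref{lm:darboux}. We let $\cQ_X$ be the sheaf of categories obtained by flat descent \cite[\S4.1]{BKTV}. The $M_{ec}|_0$ are line bundles on $X_z$, so $\cQ_X|_0$ is the category of sheaves on $X$ twisted by a $\bG_m$-gerbe.
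\end{constr}

\begin{proof}[Proof of Theorem \ref{th:A}]
Let $G_0$ be the group of restricted automorphisms of the standard disc with $a=b=0$. The frames with $a=b=0$ form a $G_0$-torsor over $X'$. On them our descent datum comes from an action of $G_0$ on the category of modules over the algebra of the standard disc. This action is trivialized at $\infty$ and induces the tautological action on the center at $0$. For odd $p$ such an action is unique \cite[Theorem 5.1]{BKTV}, so we recover their sheaf.

(1) The construction only uses the discs $X_z$, which are unchanged by \'etale maps and base change.

(2) A smooth cover has sections \'etale locally.

(3) Lemma \ref{lm:E} gives isomorphisms $M_{ec}\otimes\cS_c(P)\simeq\cS_e(P)$ satisfying the cocycle condition. They identify $\cQ_X|_{\bA^1_t}$ with the category of sheaves twisted by the gerbe $\cG_X$ of splittings of $\cD_{X,[\eta]/h}$. This gerbe is trivialized at $t=0$.

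(4) Local coordinates on $Y$ give a frame $c$ of $T^*Y$ with $\cA_c=\cD_{Y,\bP^1}$, whose splitting at $\infty$ is the Frobenius direct image of $\cO_Y$. For two such frames, $\cD_{Y,\bP^1}$ is a quantization of the diagonal of weight $0$, so it is $M_{ec}$.

(5) External products of quantizations of weight $0$ have weight $0$. This gives the first formula. The dual $\cQ_X^\vee$ is glued from the algebras $\cA_c^{\rm op}$ by the same bimodules with their sides exchanged. These are quantizations of weight $0$ of the diagonal of $\overline X_z$, so $\cQ_X^\vee\simeq\cQ_{\overline X}$. Finally, for a unit $\lambda$, a frame $(x,y)$ for $[\eta]$ gives the frame $(x,\lambda y)$ for $\lambda[\eta]$. The first algebra at $h$ is the second algebra at $\lambda h$, compatibly with weights and with the splittings at $\infty$. By uniqueness this identification respects the descent data, multiplicatively in $\lambda$. Together with (1) it gives the remaining assertions.
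\end{proof}

\begin{constr}\label{con:V}
Let $L\colon X_0\to X_1$ be a smooth correspondence. For $z\in L'(R)$ the disc $L_z$ is a correspondence between the discs of $X_0$ and $X_1$ at the images of $z$. By Proposition \ref{pr:comp} the bimodules $V_{L_z}$ for different frames are matched by the $M_{ec}$. So they define a kernel $V_L$. The same proposition gives associative isomorphisms
\begin{equation}\label{eq:smooth}
V_{L_2}*V_{L_1}\simeq V_{L_2\circ L_1}
\end{equation}
for transversal pairs, and $V_\Delta$ is the identity kernel. The convolution is computed in frames as the derived tensor product over the middle algebra.
\end{constr}

\begin{proof}[Proof of Corollary \ref{cor:FM}]
In a frame of $X_1\times\overline X_0$ in which $L=\{y=0\}$, the object of \cite[\S6.8]{BKTV} is $C_D\otimes\cO$, trivialized at $\infty$. So it is the quantization of degree $0$. By Proposition \ref{pr:comp}, changing the frame does not change the degree. Hence this object is $V_L(\kappa n_0)$, and the corollary follows from \eqref{eq:smooth}.
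\end{proof}

\section{Characteristic $2$}\label{s:two}
In this section $p=2$.

\subsection{The fiber over zero}
\begin{proof}[Proof of Theorem \ref{th:B}(1)]
Let $D$ be the standard disc with $a=b=0$, put $\cA=\cA_D$, and let $G^0\subset G_0$ be the stabilizer of the origin. The scheme of frames of $D$ is $G^0\times\bA^{2n}$, so $G^0$ is smooth. Points of $X$ together with a frame vanishing at the point form a $G^0$-torsor over $X$. For $g\in G^0$ let $M_g$ be the quantization of weight $0$ of its graph, and let $N_g$ be the fiber of $M_g|_0$ at the origin. Then $N$ is a multiplicative line bundle on $G^0$. It defines a gerbe on $BG^0$, whose pull-back to $X$ is the gerbe of Construction \ref{con:Q}.

Let $E$ be the span of the $x_i,y_i$, identified with $TD$ by the symplectic form. The linear elements of $G^0$ form the group $O(E,q)$. Conjugation by homotheties extends to a family of endomorphisms of $G^0$ over $\bA^1$, which joins the identity to the projection onto $O(E)$. By (H), applied to the powers of $G^0$, the multiplicative line bundle $N$ is pulled back from $O(E)$.

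Over $\bA^1_h$ we have $\cA=\Cl(E,hq)$, so $O(E)$ acts on this algebra. For $g\in O(E)$ let $\cA_g$ be the corresponding invertible bimodule. It splits the same algebra $\cB$ as $M_g$. So $M_g$ and $\cA_g$ differ by a multiplicative line bundle on $O(E)\times\bA^1_h$, and by (H) we get $M_g=\cA_g\otimes N_g$ over $\bA^1_h$. Over $\bA^1_t$, the bimodules $M_g$ and $\cA$ differ by a multiplicative line bundle trivialized at $t=0$, hence trivial. Comparing the two descriptions at $h=1$ gives a multiplicative isomorphism
\[\Cl(E,q)_g\otimes N_g\simeq\Cl(E,q).\]
In other words, on $BO(E)$ the tensor product of the category of left $\Cl(E,q)$-modules with the category of $N$-twisted sheaves is trivialized. So $N$-twisted sheaves form the dual category, which is that of right $\Cl(E,q)$-modules.

By \eqref{eq:gen}, a Lagrangian through the origin becomes $\Lambda=\{y=0\}$ in the frame $(u,v-\partial f)$. So it suffices to compare $V_\Lambda|_0$ with the dual spinor module at the origin, equivariantly for the stabilizer $K\subset G^0$ of $\Lambda$. They differ by a character of $K$. Distinct characters are linearly independent, so a family of characters over $\bA^1$ is constant. The contraction above therefore lets us replace $K$ by $K\cap O(E)$. For this group, (H) shows that $V_\Lambda=(\cA/\sum\cA y_i)\otimes\chi$ over $\bA^1_h$, where $\chi$ is an $N$-twisted character, and that the equivariant structure is trivial over $\bA^1_t$. At $h=1$ we find that $\chi$ pairs to the trivial line with $\Cl(E,q)/\sum\Cl(E,q)y_i$. The $y_i$ span $T\Lambda$, so $\chi$ is the dual spinor module.
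\end{proof}

\subsection{Descent to $\bP^1$}
\begin{proof}[Proof of Theorem \ref{th:B}(2) and (3)]
A frame determines an orientation, namely the family of $\ker(dy)$. The graph of $g\in O(E)$ is in the family of the diagonal exactly when $g$ preserves the two families. By Proposition \ref{pr:rigid}, $M_{ec}$ thus comes from $\bP^1$ exactly when $c$ and $e$ have the same orientation. So Construction \ref{con:Q}, restricted to oriented frames, takes place over $\bP^1$. So does the proof of Theorem \ref{th:A}, if products are oriented by product frames and $T^*Y$ by coordinate frames. This proves (2).

For (3), choose an \'etale cover $U_i$ of $X'$, frames $c_i$, and equivalences $\phi_i$ from $\mathfrak C|_{U_i}$ to $\cA_{c_i}$-modules as in the statement. After twisting by line bundles on $U_i$, they respect the trivializations at $\infty$. The functor $\phi_j\phi_i^{-1}$ is given by an invertible bimodule. This bimodule is a vector bundle, it is trivialized at $\infty$, and by $\cO_X$-linearity its fiber over $0$ is a line bundle on the diagonal. Hence it is $M_{c_jc_i}(d_{ji})$. By Proposition \ref{pr:comp}, $d$ is a cocycle with values in $\frac12\bZ$. Since $X'$ is normal, $H^1_{\text{\'et}}(X',\bZ)=0$, and so $d_{ji}=d_j-d_i$ with $d_i\in\frac12\bZ$.

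Our bimodules live on $\bP^1$, so $d_{ji}$ is an integer exactly where $c_i$ and $c_j$ have the same orientation. Reversing the orientation of $c_i$ wherever $d_i\notin\bZ$ therefore gives an orientation of $X$. For oriented frames $c$ the functors $M_{cc_i}(-d_i)\otimes\phi_i$ are defined over $\bP^1$, and they glue to the required equivalence.
\end{proof}

\begin{example}\label{ex:two}
Let $k$ be any field of characteristic $2$.
\begin{enumerate}
\item On $\bA^2_k$ take $\eta=y\,dx+x^3dx+y\,dy$. Then $d\eta=dy\wedge dx$ and $q=x^2dx^2+dx\,dy+dy^2$. The orientation cover $z^2+z=x^2$ is connected, so there is no twistor quantization over $\bP^1$.
\item Let $Y=\Spec k[s,r^{\pm1}]$ and
\[q_0=\sum_{i\le j}q_{ij}z_iz_j=z_1^2+z_1z_2+sz_2^2+r(z_3^2+z_3z_4+sz_4^2).\]
This is the norm form of the quaternion algebra $[s,r)$, which is a division algebra over $k(s,r)$. Its Arf invariant is trivial and its Clifford algebra has class $[s,r)$. On $T^*Y\times\bA^4$ take $\eta=\eta_{\rm can}+\sum q_{ij}z_idz_j$. Along the zero section $Y$, the form $q$ is the sum of $q_0$ and a hyperbolic form. So $\eta$ is symplectic on a neighborhood of $Y$, and $Y$ lifts to the orientation cover $X$ of that neighborhood. Thus $X$ is oriented and $\Cl_X$ is not split.
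\end{enumerate}
\end{example}

\section{Canonical quantization of derived Lagrangians}\label{s:derived}
We now make the assumptions of Theorem \ref{th:C}. The letter $T$ denotes a classical affine scheme, flat and finitely presented over $S$. Derived schemes are modelled on animated rings, and degrees are cohomological. For a derived $T$-scheme $L$, the Frobenius twist $L'$, the cotangent complex $\bL_L$ and its dual $T_L$ are derived and relative to $T$.

\subsection{Derived correspondences}
Let $B\mapsto\cF_B$ be the left Kan extension of $\Omega^1_B/dB$ from polynomial algebras. It is the total cofiber of $B'\to B\to\bL_B$. So it commutes with base change, defines a quasi-coherent complex $\cF_L$ on $L'$, and equals $\Omega^1/d\cO$ on smooth schemes. There is a natural map $d\colon\cF_L\to\bigwedge^2\bL_L$.

\begin{df}\label{df:derived}
A \emph{derived correspondence} $X_0\to X_1$ over $T$ is a derived scheme $L$ locally of finite presentation over $T$, with a map $i\colon L\to X=X_1\times\overline X_0$ and a null-homotopy $\sigma$ of $i^*[\eta]$ in $R\Gamma(\cF_L)$. We require that $d\sigma$ make $T_L\to i^*T_X\simeq i^*\Omega^1_X\to\bL_L$ a fiber sequence.
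\end{df}

This is the restricted version of the definition in \cite{PTVV}. The fiber sequence shows that $\bL_L$ has Tor-amplitude $[-1,0]$ and rank $n_0+n_1$. The composite $L_2\circ L_1$ is the derived fiber product over $X_1$, with the sum of the null-homotopies. Its non-degeneracy is formal, as in \cite{PTVV,Ca}.

The locus $j\colon L^\circ\hookrightarrow L$ where $L$ is smooth over $T$ is a smooth correspondence. Let $Z$ be its complement. The cofiber sequence $\Omega^1_{X_1}\to\bL_{L_1}\oplus\bL_{L_2}\to\bL_{L_2\circ L_1}$ shows that $(L_2\circ L_1)^\circ$ is the locus where $L_1$ and $L_2$ are smooth and transversal.

The \emph{reduction} of a smooth correspondence $\Gamma\colon X_0\to X_1\times T^*\bA^r$ is its composite with the smooth correspondence $\Delta\times\bA^r\colon X_1\times T^*\bA^r\to X_1$ given by the zero section.

\begin{lm}\label{lm:normal}
\'Etale locally, a derived correspondence $L$ has an \'etale map of correspondences to a reduction. More precisely, suppose that $i$ factors through an \'etale Darboux chart $X\leftarrow U\to\bA^{2n}_S$. Then Zariski locally one can take the reduction of the preimage in $U_T\times T^*\bA^r$ of a smooth affine restricted Lagrangian $\Gamma\to\bA^{2n+2r}_T$.
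\end{lm}
\begin{proof}
Charts exist by Lemma \ref{lm:darboux}, and we may replace $X$ by $\bA^{2n}$. Fix $z\in L$. Near $z$ choose a closed embedding $L=\Spec B\to\Spec A$, with $A$ smooth over $T$ and $\Omega^1_A|_z=H^0(\bL_L|_z)$. By the fiber sequence, the image of $H^0(T_L|_z)$ in $T_X$ is its own orthogonal. So after some exchanges $(x_i,y_i)\mapsto(y_i,-x_i)$ the $dx_i$ are independent on it. Lift $x$ and $y$ to $A$, and complete $x$ to \'etale coordinates $(x,u_1,\dots,u_r)$.

Put $J=\Fib(A\to B)$ and $K=\Fib(\Omega^1_A\to\bL_B)$. Then $\pi_0\Fib(\cF_A\to\cF_B)$ is the cokernel of $d\colon\pi_0J\to\pi_0K$. There is a fiber sequence
\[J\otimes_A\Omega^1_A\to K\to\bL_{B/A}[-1],\]
and the map $\pi_0J\to\pi_1\bL_{B/A}$ induced by $d$ is onto, by the Hurewicz theorem for the cotangent complex \cite[\S25.3.6]{SAG}. Hence $\pi_0(J\otimes_A\Omega^1_A)$ surjects onto that cokernel. Apply this to the class of $(\sum y_idx_i,\sigma)$. We find $f\in A$ and a null-homotopy of $\sum y_idx_i-df$ in $B\otimes_A\Omega^1_A$ which induces $\sigma$.

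In the basis $dx,du$ this null-homotopy consists of homotopies $y\simeq\partial_xf$ and $\partial_uf\simeq0$. These are precisely a map of correspondences from $L$ to the reduction $L_f$ of the graph $\Gamma$ of $df$. The map $T_L\to T_{L_f}$ has the left inverse
\[T_{L_f}\simeq\bL_{L_f/X}[-1]\to\bL_{L/X}[-1]\simeq T_L.\]
At $z$ it is onto on $H^0$, by the choice of $A$. Both complexes lie in degrees $0,1$ and have rank $n$, so it is an isomorphism at $z$. Thus $L\to L_f$ is \'etale near $z$.
\end{proof}

\subsection{Generic correspondences}
\begin{df}
The \emph{defect} of $L$ is the least $e\ge0$ such that the local cohomology complexes $R\underline\Gamma_Z\cO_L$ and $R\underline\Gamma_Z\cO_{L'}$ lie in degrees $\ge1-e$. We call $L$ \emph{generic} if its defect is $0$. This means that $L$ and $L'$ are classical and the smooth locus is schematically dense in both.
\end{df}

The defect does not increase under \'etale maps or flat base change. By Lemma \ref{lm:normal}, $\cO_L$ and $\cO_{L'}$ are locally Koszul complexes, so the defect of a quasi-compact $L$ is finite.

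On smooth algebras, $[\eta]\mapsto\cG$ is a natural additive map from $\Omega^1_B/dB$ to $\bG_m$-gerbes on $\Spec B'[t]$ trivialized at $t=0$. It extends to $\cF_B$ by left Kan extension. So $\sigma$ identifies the pull-backs of $\cG_{X_0}$ and $\cG_{X_1}$ to $L'\times\bA^1_t$, and thereby defines an invertible kernel $\cE_L$ over $\bA^1_t$. It is compatible with base change, composition and products, and $\cE_L|_\infty=\cO_{L'}$. For smooth $L$ it is the bimodule of Lemma \ref{lm:E}.

\begin{df}
A \emph{quantization} of $L$ is a kernel $W$ in degrees $\le0$, together with:
\begin{enumerate}
\item[(a)] an isomorphism of its restriction to the smooth locus with $V_{L^\circ}$;
\item[(b)] an isomorphism $W|_{\bA^1_t}\simeq\cE_L$, which on the smooth locus is that of Lemma \ref{lm:E};
\item[(c)] a twisted line bundle $N$ on $L$, and an isomorphism of $W|_0$ with its direct image under $L\to L'\times_{X'}X$.
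\end{enumerate}
Let $\Quant(L)$ be the space of quantizations.
\end{df}

This is an \'etale sheaf in $L$, and it is functorial for base change. Convolution defines associative maps $\Quant(L_2)\times\Quant(L_1)\to\Quant(L_2\circ L_1)$. Here (a) comes from \eqref{eq:smooth} and (b) from Lemma \ref{lm:E}. For (c), note that over $0$ convolution is the derived tensor product over $\cO_{X_1}$. There are similar maps for products.

\begin{pr}\label{pr:generic}
If $L$ is generic, then $\Quant(L)$ is contractible.
\end{pr}
\begin{proof}
A reduction is quantized by the convolution of two kernels from Construction \ref{con:V}. So quantizations exist locally by Lemma \ref{lm:normal}, and it suffices to prove uniqueness.

Let $W$ be a quantization and put $\Xi=R\underline\Gamma_ZW$. By (b), (c) and genericity, both $\Xi|_{\bA^1_t}$ and $\Xi|_0$ lie in degrees $\ge1$. The second bound shows that $h$ is injective on $H^k(\Xi)$ for $k\le1$. The first then gives $H^k(\Xi)=0$ for $k\le0$. Hence $W$ is a sheaf, it embeds in $j_*V_{L^\circ}$, and the quotient has no $h$-torsion. Therefore $W$ consists of exactly those sections of $j_*V_{L^\circ}$ whose restriction to $\bA^1_t$ lies in $\cE_L\subset j_*\cE_{L^\circ}$. This determines $W$ with (a) up to unique isomorphism. The data (b) and (c) are determined by their restrictions to $L^\circ$, since none of the sheaves involved has sections supported on $Z$. On $L^\circ$ they are unique.
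\end{proof}

\subsection{Deformation to generic position}
Fix $X_0,\dots,X_m$ of positive relative dimension. A \emph{chain} $\LL$ over $T$ is a sequence of affine derived correspondences $L_k\colon X_{k-1}\to X_k$ over $T$. Let $|\LL|$ be their composite. The defect of $\LL$ is that of $|\LL|$.

Chains form an $\infty$-category $\cC$. A morphism $(T,\LL)\to(T_1,\mathbf N)$ is an $S$-map $T\to T_1$ together with \'etale maps of correspondences $L_k\to N_k\times_{T_1}T$. \'Etale covers of the $L_k$, with $T$ fixed, define a topology on $\cC$. The assignment $\LL\mapsto\Quant(|\LL|)$ is a sheaf for it.

\begin{lm}\label{lm:move}
Every chain is covered by chains which map to a generic chain.
\end{lm}
\begin{proof}
Apply Lemma \ref{lm:normal} to each $L_k$. We get \'etale maps
\[Y_k=X_k\times\overline X_{k-1}\times T^*\bA^{r_k}\leftarrow Y_k^+\to E_k,\]
with $Y_k^+$ affine and $E_k$ a standard symplectic affine space, and smooth Lagrangians $\Gamma_k\to E_{k,T}$. Let $H_k$ be the $\bF_p$-group of affine transformations of $E_k$ with linear part in $\mathrm{Sp}$, or in $\mathrm{SO}$ if $p=2$. It preserves $[\eta]$. So $\widetilde\Gamma_k=(\Gamma_k\times H_k)\times_{E_k}Y_k^+$ is a smooth correspondence over $T\times H_k$. The reductions of the $\widetilde\Gamma_k$ form a chain over $T\times\prod H_k$, to which our chain maps along the unit section. We show that its composite $\widetilde L$ is generic.

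Since $H_k$ contains the translations, $\widetilde\Gamma_k\to Y_{k,T}$ is smooth. The map $\widetilde\Gamma_k'\to Y'_{k,T}$ is a base change of the Frobenius of $H_k$ followed by a smooth map, so it is syntomic. Now $\widetilde L$ is the base change of $\prod\widetilde\Gamma_k\to\prod Y_{k,T}$ to $(\prod X_k\times\prod\bA^{r_k})_T$, and similarly for $\widetilde L'$. Hence both are classical and flat over $T$, with Cohen--Macaulay fibers. By \cite[11.10.10]{EGA} it is enough to show that $\widetilde L^\circ$ is dense in each geometric fiber over $T$.

Take a geometric point of $\widetilde L$. Move the $k$-th Lagrangian by the stabilizer in $H_k$ of the image of the point in $E_k$. This gives an irreducible family of points of $\widetilde L$. In it the tangent spaces $\ell_k$ of the Lagrangians range independently over whole components of their Grassmannians. It remains to find a transversal configuration in the given components. Take $\ell_k=\alpha_k\oplus\beta_{k-1}\oplus\gamma_k$. Here $\alpha_k$ and $\beta_k$ are complementary linear restricted Lagrangians in the tangent space of $X_k$, and $\gamma_k$ is the cotangent fiber of $T^*\bA^{r_k}$. For $p=2$ we choose $\alpha_1,\alpha_2,\dots$ in turn so that each $\ell_k$ lies in the prescribed family. This is possible because $n_k>0$.
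\end{proof}

\subsection{The extension principle}
Let $\cC_e\subset\cC$ be the full subcategory of chains of defect at most $e$.

\begin{pr}\label{pr:ext}
For any sheaf of spaces $\Phi$ on $\cC$, the restriction $\lim_{\cC^{\rm op}}\Phi\to\lim_{\cC_0^{\rm op}}\Phi$ is an equivalence.
\end{pr}
\begin{proof}
Since $\cC=\bigcup\cC_e$, it suffices to compare $\cC_e$ with $\cC_{e-1}$ for $e\ge1$. Let $\cC_e^s\subset\cC_e$ be the sieve of objects which map to an object of $\cC_{e-1}$. It covers every object by Lemma \ref{lm:move}, so the limits over $\cC_e$ and $\cC_e^s$ agree. We claim that $\cC_{e-1}\subset\cC_e^s$ is cofinal.

Fix $(T,\LL)\in\cC_e^s$, and let $\mathcal K$ be the category of its maps to objects of $\cC_{e-1}$. By \cite[Theorem 4.1.3.1]{HTT} we must show that $\mathcal K$ is weakly contractible. It is non-empty. By barycentric subdivision, it is enough to contract every diagram $a\mapsto(T_a,\LL_a)$ in $\mathcal K$ indexed by a finite poset. We connect such a diagram to a constant one by natural transformations.

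\emph{Step 1.} Replace $T_a$ by $T\times_ST_a$. This is a flat base change, so we stay in $\mathcal K$. Now $T\to T_a$ is a closed embedding with a retraction.

\emph{Step 2.} We arrange that $\LL=\LL_a\times_{T_a}T$, by \'etale modifications $\LL_a^\flat\to\LL_a$. Suppose these are chosen for all $b>a$. Let $\mathbf N_a$ be the limit of the $\LL_b^\flat\times_{\LL_b}\LL_a$, $b>a$, taken componentwise in affine schemes \'etale over $\LL_a$. The map $\LL\to\mathbf N_a\times_{T_a}T$ is \'etale. \'Etale algebras lift along surjections of rings \cite[Tag 04D1]{St}, so it lifts to an \'etale map $\LL_a^\flat\to\mathbf N_a$ of affine chains. The new diagram maps to the old one and lies in $\mathcal K$.

\emph{Step 3.} Apply Steps 1 and 2 to one more object of $\mathcal K$, obtaining $(T_*,\LL_*)$. Form the pushouts along closed embeddings
\[T_a^\vee=T_a\sqcup_TT_*,\qquad\LL_a^\vee=\LL_a\sqcup_\LL\LL_*.\]
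Because of the retractions, $T_a^\vee$ is flat and finitely presented over $S$. By Milnor patching \cite[\S\S16.2, 16.3]{SAG}, the components of $\LL_a^\vee$ are finitely presented over $T_a^\vee$, and they restrict to those of $\LL_a$ and $\LL_*$. The null-homotopies glue because $\cF$ commutes with base change, and non-degeneracy can be checked on the two pieces. So $\LL_a^\vee$ is a chain.

Composites, Frobenius twists and smooth loci commute with base change. Hence there is a fiber sequence
\[R\underline\Gamma_Z\cO_{|\LL|}[-1]\to R\underline\Gamma_Z\cO_{|\LL_a^\vee|}\to R\underline\Gamma_Z\cO_{|\LL_a|}\oplus R\underline\Gamma_Z\cO_{|\LL_*|},\]
and a similar one for the twists. The outer terms lie in degrees $\ge2-e$, since $\LL$ has defect $\le e$ and $\LL_a,\LL_*$ have defect $\le e-1$. So $\LL_a^\vee$ lies in $\mathcal K$. The natural maps $\LL_a\to\LL_a^\vee\leftarrow\LL_*$ now contract the diagram.
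\end{proof}

Lemma \ref{lm:move} and Proposition \ref{pr:ext} hold with the same proofs for pairs of unrelated correspondences, with $|\LL|=L_1\times L_2$.

\subsection{Proof of Theorem \ref{th:C}}
\emph{Positive dimension.} Suppose first that all $n_k>0$. By Propositions \ref{pr:generic} and \ref{pr:ext}, the space $\lim\Quant(|\LL|)$ is contractible for every length $m$. For $m=1$ this gives an essentially unique system of quantizations of affine correspondences, compatible with base change and \'etale maps. By descent it defines $Q(L)$ for all $L$. For $m=2$, both $Q(L_2)*Q(L_1)$ and $Q(L_2\circ L_1)$ are points of the contractible space. So they are canonically isomorphic, and by descent this extends to non-affine $L_k$. The case $m=3$ gives associativity, and the variant for products gives (4). For smooth $L$ we have $Q(L)=V_L$ by (a). This proves (1), by the proof of Corollary \ref{cor:FM}, and it shows that $Q(\Delta)$ is the identity. Part (2) follows from (b) and (c), except for the formula for the line bundle $N=N_L$ when $p$ is odd.

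\emph{The line bundle.} Let $p$ be odd and put $K_L=\det\bL_L$. For smooth correspondences, \cite[\S6.8]{BKTV} gives an isomorphism $N_L\simeq K_L^{-\kappa}$, which is natural in the Lagrangian disc. Let $\Phi(L)$ be the space of isomorphisms $N_L\simeq K_L^{-\kappa}$ which extend the one on $L^\circ$. By Proposition \ref{pr:ext} it suffices to show that $\Phi(L)$ is a point for generic $L$. An extension is then unique, so we may assume that $L$ is the reduction of some $\Gamma$.

The isomorphisms for $\Gamma$ and for $\Delta\times\bA^r$ give an isomorphism $N_L\simeq K_L^{-\kappa}$ on all of $L$. On $L^\circ$ it differs from the required one by a unit. Translate the frames so that they vanish at the point under consideration. This shows that the unit is pulled back from the smooth $\bF_p$-scheme of Lagrangian subdiscs which pass through the origin and are transversal to $\Delta\times\bA^r$. Homotheties contract this scheme onto the space of linear Lagrangians meeting the isotropic subspace $0\times\bA^r$ trivially. The latter is a bundle of affine spaces over a Lagrangian Grassmannian. So the unit is constant, and the isomorphism extends.

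\emph{The general case.} Consider the smooth correspondences
\[\iota=\Delta\times\{y=0\}\colon X_k\to X_k\times\bA^2,\qquad\pi=\Delta\times\{x=0\}\colon X_k\times\bA^2\to X_k.\]
Both of their composites are transversal, and $\pi\circ\iota=\Delta$. Put $L^+=\iota\circ L\circ\pi$, and define
\[Q(L)=V_\pi*Q(L^+)*V_\iota.\]
This is a quantization of $L$, and in positive dimension it agrees with the previous one. Properties (1) and (2) follow, since $L^+=L\times\bA^1\times\bA^1$. By \eqref{eq:smooth} and the case already proved,
\[Q(L_2)*Q(L_1)\simeq V_\pi*Q(L_2^+)*V_{\iota\circ\pi}*Q(L_1^+)*V_\iota\simeq V_\pi*Q((L_2\circ L_1)^+)*V_\iota=Q(L_2\circ L_1).\]
Associativity is inherited from the middle factors. Finally, $Q(L_1)\boxtimes Q(L_2)\simeq V_{\pi\times\pi}*Q(L_1^+\times L_2^+)*V_{\iota\times\iota}$. Using (3) to remove one factor $\bA^2$ on each side identifies this with $Q(L_1\times L_2)$. \qed

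\end{document}
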